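\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,bm,fullpage,hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\newcommand{\G}{\bm{G}}
\newcommand{\bsigma}{\bm{\sigma}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\Opt}{\mathrm{Opt}}
\newcommand{\Ent}{\mathrm{Ent}}
\newcommand{\Ind}{\mathbf{1}}

\begin{document}

\title[Ground states on random regular graphs]{On the number of ground states of frustrated spin systems\\ on random regular graphs and hypergraphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that the $\pm J$ spin glass on the random $d$-regular graph has exponentially many ground states, for every $d\geq 3$. This settles the question of whether the Bethe lattice spin glass has positive entropy at zero temperature. Numerical work [Boettcher 2003] indicated positive entropy for even and for small odd degrees, and suggested that the entropy might vanish for larger odd degrees. For large $d$ of either parity, we show that it is at least $e^{-3\sqrt d}$ bits per spin.

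The same argument gives exponentially many maximum cuts and maximum independent sets for every $d\geq3$. It also gives exponentially many optimal solutions of random regular Max-$q$-Cut, $k$-SAT, NAE-$k$-SAT and $k$-XORSAT, whenever the optimum violates a constant fraction of the constraints. All these statements concern exact optima, and fail with exponentially small probability.

For the two-spin models we determine which finite tree patterns occur in a typical ground state. A pattern that can be improved with its boundary held fixed never occurs, and every other pattern occurs with positive density. We also show that the zero-temperature magnetisation of the $\pm J$ model jumps at every rational field in $[0,d-2]$.

The proofs rest on an operation that uses violated constraints to attach new variables to an instance while keeping a given ground state optimal.

\medskip
\noindent{\bf Key words:} spin glass, ground-state entropy, random regular graph, maximum cut, independent set.

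\noindent{\bf AMS subject classifications:} Primary 05C80, 82B44. Secondary 60C05, 68Q87.
\end{abstract}

\maketitle

\section{Introduction}

The $\pm J$ spin glass on a random regular graph, also called the Bethe lattice spin glass, is a basic mean-field model of a frustrated magnet with bounded connectivity \cite{MP}. When all its couplings are negative, its ground states are the maximum cuts of the graph. The optimal \emph{value} of such problems has been studied at length, e.g.\ \cite{AL,BGT,DMS,DSS,Pan}. This paper is about the set of assignments that attain this value. How large is it, and what does a typical member look like near a vertex?

The size of this set is measured by the \emph{ground-state entropy}, the logarithm of the number of ground states divided by the number of vertices. The evidence on whether it is positive has been conflicting. Boettcher \cite{Boe} records the expectation, coming from a large-degree expansion \cite{PT}, that it vanishes for every degree $d$. His own simulations give $0.0102(10)$ for $d=3$, and values of order $1/d$ for even $d$. For odd $d\geq 9$ they cannot distinguish it from zero, and he suggests that it may vanish beyond some odd degree. He also reports that \emph{free pairs}, the simplest source of ties at odd degree, seem to have vanishing density.

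On a lattice, or on an Erd\H os--R\'enyi graph, positive entropy has a local explanation. Certain finite subgraphs, such as isolated vertices, create a tie whatever the rest of the system does, and they occur with positive density. The random regular graph offers no such explanation. Almost every vertex has the same tree as its neighbourhood, and on a tree the signs of the couplings can be gauged away. So whether a vertex is free depends on the exact global optimum. Estimates of the free energy, which allow an error of $o(n)$ in the energy, do not decide this.

We show that the entropy is positive for every $d\geq3$, and that free pairs have positive density. Both facts follow from a general theorem that needs no knowledge of the ground-state energy, beyond its being linear in $n$.

\subsection{General Results}\label{sec:results}
We first describe the models and the local structures that we count.

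\subsubsection*{Instances \& ground states}
A \emph{model} consists of integers $d,k\geq2$, a set $\cA$ of $q\geq2$ spins, a field $h:\cA\to\mathbb R$, a finite set $\Psi$ of cost functions $\psi:\cA^k\to\mathbb R$, and a distribution $\cP$ on $\Psi$ with full support.

An \emph{instance} $G$ has variables $[n]$ and constraints $[m]$, where $m=dn/k$. Each variable $v$ has $d$ \emph{clones} $(v,1),\dots,(v,d)$, and each constraint $a$ has $k$ \emph{slots} $(a,1),\dots,(a,k)$. The instance specifies a bijection between slots and clones, and a cost function $\psi_a\in\Psi$ for each $a$. Let $\partial_i a$ be the variable whose clone is matched to $(a,i)$, and let $\partial a=(\partial_1a,\dots,\partial_ka)$. The \emph{energy} of $\sigma\in\cA^n$ is
\[
H_G(\sigma)=\sum\nolimits_{v}h(\sigma(v))+\sum\nolimits_{a}\psi_a(\sigma(\partial a)).
\]
The minimisers of $H_G$ are the \emph{ground states}, and $\Opt(G)$ is the set of them.

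In the random instance $\G$, the bijection is uniform and the $\psi_a$ are independent samples from $\cP$. Given $\G$, we let $\bsigma$ be a uniformly random element of $\Opt(\G)$.

We call a model \emph{sensitive} if every $\psi\in\Psi$ takes values in $\{0,1\}$, and no $\psi\in\Psi$ equals $1$ at two vectors that differ in exactly one coordinate. A constraint of cost $1$ is \emph{violated}. So, in a sensitive model, any change at a single slot of a violated constraint satisfies it. Cuts, colourings, clauses and parity checks all have this property.

\subsubsection*{Patterns}
A \emph{pattern} $(T,\tau)$ is a finite tree $T$ of variables and constraints, together with an assignment $\tau$ of spins to its variables. Each variable either has all its $d$ constraints in $T$ or is a leaf. The pattern is \emph{locally optimal} if $\tau$ has the least energy among the assignments that agree with it on the leaves. We write $N_{T,\tau}(G,\sigma)$ for the number of copies of the pattern in $(G,\sigma)$. Section~\ref{sec:patterns} has the formal definitions.

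\subsubsection*{Results}
Our first theorem says that linear ground-state energy forces positive entropy.

\begin{theorem}\label{thm:entropy}
Consider a sensitive model with $h=0$. For every $\varepsilon>0$ there is $c>0$ such that, for all large $n$,
\[
\Pr\left[\min H_{\G}\geq\varepsilon n\ \text{ and }\ |\Opt(\G)|\leq e^{cn}\right]\leq e^{-cn}.
\]
\end{theorem}

The condition on the energy cannot be dropped. The Ising ferromagnet is sensitive, and on a connected graph it has two ground states.

A pattern that is not locally optimal occurs in no ground state. For two spins, this is the only restriction.

\begin{theorem}\label{thm:patterns}
Consider a sensitive model with $q=2$ and $h=0$, and a locally optimal pattern $(T,\tau)$. For every $\varepsilon>0$ there is $c>0$ such that, for all large $n$,
\[
\Pr\left[\min H_{\G}\geq\varepsilon n\ \text{ and }\ N_{T,\tau}(\G,\bsigma)\leq cn\right]\leq e^{-cn}.
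\]
\end{theorem}

We derive both results in Section~\ref{sec:mainproofs} from Theorem~\ref{thm:insert}, which allows arbitrary costs and fields. The constants we obtain are small. We do not prove that the entropy converges, nor that it has order $1/d$ at even degree.

\subsection*{Related work}
The closest rigorous work that we know of is by Ding, Sly and Sun \cite{DSS}. For $d$ above a large unspecified constant, they locate the independence number by a second moment computation on clusters of independent sets. Their clusters are generated by swaps across edges, so exponential degeneracy is part of their picture for those degrees. Their method relies on one-step replica symmetry breaking, which is believed to fail at small degree. For independent sets, our contribution is to cover every $d\geq3$ and every pattern. We know of no earlier proof of positive entropy for Max-Cut or the $\pm J$ model on the random $d$-regular graph, for any $d\geq3$.

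Degeneracy caused by local frustration on lattices is studied in \cite{ARS,LV}, and magnetisation jumps of the $\pm J$ chain in \cite{DVP}. Gamarnik and Li \cite{GL} use local optimality at single vertices to improve the first moment bound for Max-Cut. Behrens, Arpino, Kivva and Zdeborov\'a \cite{BAKZ} and Dandi, Gamarnik and Zdeborov\'a \cite{DGZ} study \emph{gapped} local optima, in which all or almost all spins are stable by a margin. Theorem~\ref{thm:pmJ} shows that a typical ground state is not of this kind.

Adding a few variables and comparing ground states is the idea of the zero-temperature cavity method \cite{MP}. To show that a pattern is frequent by inserting linearly many copies and counting is the idea of Kesten's pattern theorem \cite{Kes}, and of the appearance theorem for planar graphs \cite{MSW}. The new step here is an insertion that preserves global optimality.

\subsection*{Notation}
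The model is fixed, and $n\to\infty$ through values for which $k$ divides $dn$. An event holds \emph{with exponentially high probability} (w.e.h.p.) if it fails with probability at most $e^{-cn}$, for some $c>0$ and all large $n$. A pattern is \emph{abundant} if, for some $c>0$, w.e.h.p.\ $N_{T,\tau}(\G,\bsigma)>cn$. We absorb union bounds over boundedly many events by decreasing $c$.

For $k=2$ the constraints are the edges of the configuration model. This multigraph is simple with probability bounded away from zero, and conditional on this it is a uniformly random $d$-regular graph \cite{Bol}. Hence our results for $k=2$ also hold for the uniformly random simple $d$-regular graph.

\section{Applications}\label{sec:apps}

\subsubsection*{The $\pm J$ spin glass and Max-Cut}
Let $k=2$ and $\cA=\{\pm1\}$. Each edge independently gets the sign $J=-1$ with probability $p$, and $J=+1$ otherwise. Its cost function is $\Ind\{Jxy=-1\}$, and $h=0$. The ground states minimise $-\sum_{uv}J_{uv}\sigma(u)\sigma(v)$. The usual spin glass has $p=1/2$. For $p=1$ we discard the sign $+1$ from the model, and the ground states are the maximum cuts.

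A \emph{free spin} is a vertex with exactly half of its edges violated. A \emph{free pair} consists of two vertices joined by a satisfied edge, such that exactly half of their other $2d-2$ edges are violated. Either can be flipped at no cost.

\begin{theorem}\label{thm:pmJ}
For every $d\geq3$ and $p\in(0,1]$ there is $c>0$ such that w.e.h.p.\ the $\pm J$ model has at least $e^{cn}$ ground states. Every locally optimal pattern is abundant. In particular, w.e.h.p.\ $\bsigma$ has $\Omega(n)$ free pairs and, if $d$ is even, $\Omega(n)$ free spins.
\end{theorem}

We prove Theorem~\ref{thm:pmJ} in Section~\ref{sec:pmJproof}. For $p=1/2$, a variant of the argument gives an explicit bound, which we prove in Section~\ref{sec:large}.

\begin{theorem}\label{thm:large}
Let $p=1/2$, let $d$ be sufficiently large, and set $\gamma=e^{-3\sqrt d}$. Then w.e.h.p.\ the $\pm J$ model has more than $2^{\gamma n}$ ground states.
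\end{theorem}

\subsubsection*{The spin glass in a field}
Now take $h(s)=-Bs/2$, so that the ground states minimise
\[
-\sum\nolimits_{uv}J_{uv}\sigma(u)\sigma(v)-B\sum\nolimits_v\sigma(v).
\]
The \emph{magnetisation} of $\sigma$ is $\sum_v\sigma(v)$.

\begin{theorem}\label{thm:field}
Let $d\geq3$ and $p\in(0,1)$. For every rational $B\in[0,d-2]$ there is $c>0$ such that w.e.h.p.\ there are two ground states whose magnetisations differ by at least $cn$.
\end{theorem}

If $B<B'$, then no ground state at field $B$ has larger magnetisation than a ground state at field $B'$. So the zero-temperature magnetisation curve has a macroscopic jump at each point of a dense subset of $[0,d-2]$. See Section~\ref{sec:fieldproof} for the proof.

\subsubsection*{Independent sets}
Let $k=2$, $\cA=\{0,1\}$, $h(s)=-s$ and $\psi(x,y)=2xy$. If both ends of an edge have spin $1$, then changing one of them to $0$ lowers the energy. So the ground states are the indicators of the maximum independent sets. This model is not sensitive, but Theorem~\ref{thm:insert} applies to it directly (Section~\ref{sec:isproof}).

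\begin{theorem}\label{thm:is}
For every $d\geq3$ there is $c>0$ such that w.e.h.p.\ the random $d$-regular graph has at least $e^{cn}$ maximum independent sets. Every locally optimal pattern is abundant.
\end{theorem}

\subsubsection*{Colourings and Boolean formulas}
In Max-$q$-Cut on a $k$-uniform hypergraph, a constraint is violated when its $k$ spins are equal. In $k$-SAT, NAE-$k$-SAT and $k$-XORSAT, every slot is negated independently with probability $1/2$. All four models are sensitive and have $h=0$. So Theorem~\ref{thm:entropy} applies to them whenever the energy is linear. A first moment bound gives an explicit range of degrees (Section~\ref{sec:cspproof}).

\begin{theorem}\label{thm:csp}
Let $\beta$ equal $q^{1-k}$ for Max-$q$-Cut, $2^{-k}$ for $k$-SAT, $2^{1-k}$ for NAE-$k$-SAT and $1/2$ for $k$-XORSAT. If $q(1-\beta)^{d/k}<1$, then there is $c>0$ such that w.e.h.p.\ $|\Opt(\G)|\geq e^{cn}$. If in addition $q=2$, every locally optimal pattern is abundant.
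\end{theorem}

\section{The Approach - High Level Description}

This section is informal. Consider Max-Cut with $d$ even, and let $\sigma$ be a ground state of $G$. We would like to add a vertex $v$ with $d/2$ neighbours on each side of the cut, so that $v$ is a free spin. The difficulty is that $\sigma$ may then stop being optimal. A distant assignment, slightly worse on $G$, may satisfy many more of the new edges.

The violated edges let us prevent this. Take a violated edge $uw$, delete it, and fix the spin of $w$ to $\sigma(w)$. In the resulting instance, every assignment that changes the spin of $u$ has energy at least one more than $\sigma$, whatever it does elsewhere. Otherwise it would beat $\sigma$ on $G$, where it also satisfies $uw$. If we do this to many violated edges, these penalties add up.

Each such vertex $u$ now has an unused clone. An edge attached to this clone can reward a change at $u$ by at most one, which does not exceed the penalty. So we can attach $v$, or any finite tree, as if these vertices were fixed. Then $\sigma$ extends to a ground state of the larger instance.

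Suppose now that $(G,\sigma)$ has at most $\gamma n$ free spins, and insert $K\approx\gamma n$ new ones. The larger instance records which spins were fixed, but it does not record which vertices are new. To undo the operation we have to name the $K$ new vertices. They are all free, and the larger instance still has only $O(\gamma n)$ free spins. So there are $(O(\gamma n))^K$ ways to name them, instead of about $n^K$. The other factors in the count cancel up to $O(1)^K$. Hence pairs $(G,\sigma)$ with so few free spins have probability $(O(\gamma))^K$, which is exponentially small when $\gamma$ is small.

\subsection{Plan of the Analysis}
Section~\ref{sec:patterns} defines patterns and relates them to entropy. Section~\ref{sec:cert} states the condition under which a pattern can be inserted, and the resulting Theorem~\ref{thm:insert}. We deduce the general results in Section~\ref{sec:mainproofs}, and prove Theorem~\ref{thm:insert} in Section~\ref{sec:insert}. Sections~\ref{sec:large} and~\ref{sec:appproofs} treat the applications. Two first moment bounds are left to the appendix.

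\section{Factor trees and patterns}\label{sec:patterns}

\begin{definition}[Pattern]
A \emph{factor tree} $T$ is a finite tree whose nodes are variables and constraints, with every edge joining a variable to a constraint, such that:
\begin{itemize}
\item each constraint $a$ has a cost function $\psi_a\in\Psi$ and $k$ edges, numbered $1,\dots,k$ at $a$, which lead to variables $\partial_1a,\dots,\partial_ka$;
\item each variable is either a \emph{leaf}, with one edge, or an \emph{inner} variable, with $d$ edges numbered $1,\dots,d$ at that variable;
\item there is at least one inner variable, and one of them is chosen as the \emph{root}.
\end{itemize}
For an assignment $\xi$ of spins to all the variables of $T$, let
\[
H_T(\xi)=\sum\nolimits_{v\text{ inner}}h(\xi(v))+\sum\nolimits_{a}\psi_a(\xi(\partial a)).
\]
A \emph{pattern} is a factor tree $T$ with an assignment $\tau$. It is \emph{locally optimal} if $H_T(\xi)\geq H_T(\tau)$ for every $\xi$ that agrees with $\tau$ on the leaves. It is \emph{flexible} if it is locally optimal and equality holds for some such $\xi\neq\tau$.
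\end{definition}

Suppose that $T$ has $t$ inner variables, $r$ constraints and $L$ leaves. Counting the edges of $T$, and those of the tree obtained by deleting its leaves, gives
\begin{equation}\label{eq:tree}
kr=dt+L\qquad\text{and}\qquad dt=t+r-1 .
\end{equation}

A \emph{copy} of $(T,\tau)$ in $(G,\sigma)$ is an injective map $\phi$ that sends variables to variables and constraints to constraints, preserves spins and cost functions, and satisfies $\partial_i\phi(a)=\phi(\partial_ia)$ for all $a$ and $i$. We also require that it respects the numbering at inner variables. That is, if $v=\partial_ia$ is inner and this edge has number $j$ at $v$, then the slot $(\phi(a),i)$ is matched to the clone $(\phi(v),j)$.

The numberings determine the images of the neighbours of any node that is not a leaf. Therefore:
\begin{equation}\label{eq:rigid}
\text{a copy is determined by the image of any one constraint or inner variable of $T$.}
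\end{equation}
All the constraints at the image of an inner variable belong to the copy. So changing the spins at these images changes $H_G$ by the corresponding change in $H_T$. In particular, only locally optimal patterns occur in ground states.

\begin{lemma}\label{lem:flex}
Let $(T,\tau)$ be a flexible pattern with $r$ constraints, and let $\xi$ be as in the definition. Let $\sigma\in\Opt(G)$ and $N=N_{T,\tau}(G,\sigma)$. There is a family of at least $N/r^2$ copies, with disjoint sets of inner variables, such that replacing $\tau$ by $\xi$ on any subfamily gives a ground state. In particular, $|\Opt(G)|\geq2^{N/r^2}$.
\end{lemma}

\begin{proof}
By \eqref{eq:rigid}, a constraint of $G$ lies in at most $r$ copies. So a copy shares a constraint with at most $r^2$ copies, itself included. Choose greedily at least $N/r^2$ copies, no two of which share a constraint. An inner variable of one of them has all its constraints in that copy, so it belongs to none of the others. Hence the replacements do not affect each other, and each preserves the energy.
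\end{proof}

\section{The Conditions for Insertion}\label{sec:cert}

A \emph{type} is a triple $\theta=(\psi,x,i)$ with $\psi\in\Psi$, $x\in\cA^k$ and $i\in[k]$. We let $n_\theta(G,\sigma)$ be the number of constraints $a$ with $\psi_a=\psi$ and $\sigma(\partial a)=x$. We also let
\[
g_\theta(y)=\psi(x_1,\dots,x_{i-1},y,x_{i+1},\dots,x_k),\qquad y\in\cA .
\]
This is the cost of such a constraint as a function of its $i$-th spin, when its other spins are fixed.

\begin{definition}[Certificate]
A \emph{certificate} for the pattern $(T,\tau)$ is a choice of a type $\theta_\ell=(\psi^\ell,x^\ell,i_\ell)$ for each leaf $\ell$, such that:
\begin{description}
\item[C.1] for each leaf $\ell$, coordinate $i_\ell$ of $x^\ell$ equals $\tau(\ell)$;
\item[C.2] among all assignments $\xi$, with no condition at the leaves, $\tau$ minimises
\[
\Delta(\xi)=H_T(\xi)-\sum\nolimits_\ell g_{\theta_\ell}(\xi(\ell)).
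\]
\end{description}
\end{definition}

\begin{theorem}\label{thm:insert}
Consider any model, and a pattern $(T,\tau)$ with a certificate $(\theta_\ell)$. For every $\rho>0$ there is $c>0$ such that, for all large $n$,
\[
\Pr\left[n_{\theta_\ell}(\G,\bsigma)\geq\rho n\text{ for every leaf $\ell$,\ \ and\ \ }N_{T,\tau}(\G,\bsigma)\leq cn\right]\leq e^{-cn}.
\]
\end{theorem}

We prove Theorem~\ref{thm:insert} in Section~\ref{sec:insert}.

\section{Proofs of Theorems \ref{thm:entropy} and \ref{thm:patterns}}\label{sec:mainproofs}

In a sensitive model the violated constraints provide certificates. The next result allows a field.

\begin{proposition}\label{prop:sensitive}
Consider a sensitive model with any field $h$. For each $s\in\cA$, let $(T_s,\tau_s)$ be a locally optimal pattern in which every leaf has spin $s$. For every $\varepsilon>0$ there is $c>0$ such that, for all large $n$,
\[
\Pr\left[\bsigma\text{ violates at least $\varepsilon n$ constraints,\ \ and\ \ }\max\nolimits_s N_{T_s,\tau_s}(\G,\bsigma)\leq cn\right]\leq e^{-cn}.
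\]
\end{proposition}

\begin{proof}
Let $\theta=(\psi,x,1)$ be a type with $\psi(x)=1$, and put $s=x_1$. We show that giving every leaf the type $\theta$ is a certificate for $(T_s,\tau_s)$. Condition {\bf C.1} is clear.

By sensitivity, $g_\theta(y)=\Ind\{y=s\}$. Let $T_s$ have $L$ leaves, and let $\xi$ be an assignment that differs from $s$ at $b$ of them. Obtain $\xi^\circ$ from $\xi$ by resetting these leaves to $s$. A leaf carries no field and lies in one constraint, whose cost is $0$ or $1$. So $H_{T_s}(\xi^\circ)\leq H_{T_s}(\xi)+b$. Using local optimality, we get
\[
\Delta(\xi)=H_{T_s}(\xi)+b-L\geq H_{T_s}(\xi^\circ)-L\geq H_{T_s}(\tau_s)-L=\Delta(\tau_s).
\]
This is {\bf C.2}.

If $\bsigma$ violates at least $\varepsilon n$ constraints, then $n_\theta(\G,\bsigma)\geq\varepsilon n/(|\Psi|q^k)$ for one of these types $\theta$. Apply Theorem~\ref{thm:insert} to each of them and take a union bound.
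\end{proof}

For the rest of this section $h=0$. If some constant assignment satisfies every $\psi\in\Psi$, then $\min H_{\G}=0$ and both theorems are trivial. So we assume that for each $s\in\cA$ there is $\psi_s\in\Psi$ with $\psi_s(s,\dots,s)=1$.

To \emph{attach an $s$-penalty} to a variable $v$ means to give $v$ a new constraint with cost function $\psi_s$, whose other $k-1$ variables are new leaves with spin $s$. By sensitivity, this constraint costs $1$ if $v$ has spin $s$, and $0$ otherwise. Here and below, edges are numbered arbitrarily.

\begin{proof}[Proof of Theorem~\ref{thm:patterns}]
Fix $s\in\cA$, and let $W$ be the set of leaves of $T$ at which $\tau$ takes the other spin. Attach $d-1$ $s$-penalties to each variable in $W$, which becomes inner. We obtain a pattern $(T_s,\tau_s)$ with the same root, in which every leaf has spin $s$.

We check that it is locally optimal. Let $\xi$ equal $s$ at all the leaves of $T_s$ and at exactly $b$ variables in $W$. Let $\xi^\circ$ be obtained from $\xi$ by resetting $W$ to its spins under $\tau$. As above, $H_T(\xi^\circ)\leq H_T(\xi)+b$, where we restrict assignments to $T$. Hence
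\[
H_{T_s}(\xi)=H_T(\xi)+(d-1)b\geq H_T(\xi^\circ)\geq H_T(\tau)=H_{T_s}(\tau_s).
\]
Each copy of $(T_s,\tau_s)$ restricts to a copy of $(T,\tau)$ with the same root. By \eqref{eq:rigid}, $N_{T,\tau}\geq N_{T_s,\tau_s}$ for both values of $s$. Now apply Proposition~\ref{prop:sensitive}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:entropy}]
Suppose first that $q\geq3$. Let $T_s$ consist of one inner variable with $d$ $s$-penalties, and let $\tau_s$ give it any spin other than $s$. There are at least two such spins, and each has energy $0$. So the pattern is flexible. Proposition~\ref{prop:sensitive} and Lemma~\ref{lem:flex} give the result.

Now let $\cA=\{+,-\}$. By Theorem~\ref{thm:patterns} and Lemma~\ref{lem:flex}, it is enough to find one flexible pattern. A $+$-penalty and a $-$-penalty at the same variable have total cost $1$, whatever its spin. If $d$ is even, take one inner variable with $d/2$ penalties of each kind.

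If $d$ is odd, take two inner variables $v,v'$, each with $(d-1)/2$ penalties of each kind. Join them by one more constraint, whose other $k-2$ variables are leaves with arbitrary spins. By sensitivity, for each spin at $v$ some spin at $v'$ satisfies this constraint. This gives two assignments of least energy, and we let $\tau$ be either of them.
\end{proof}

\section{Inserting Patterns - Proof of Theorem \ref{thm:insert}}\label{sec:insert}

Let $T$ have $t$ inner variables and $r$ constraints, and identify its leaves with $[L]$. We abbreviate $N_{T,\tau}$ to $N$. For any factor tree or instance $X$, let $w(X)=\prod_a\cP(\psi_a)$, where the product is over its constraints. Set
\begin{equation}\label{eq:C}
C=\left(\frac{4d}{k\rho}\right)^{L}(2d)^{dt}\left(\frac kd\right)^{r}\frac{(1+r^2)\,q^t}{w(T)} .
\end{equation}
Fix $\gamma>0$ small enough that
\begin{equation}\label{eq:gamma}
dL\gamma\leq\rho/2,\qquad t\gamma\leq1,\qquad r\gamma\leq d/k,\qquad C\gamma\leq1/e .
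\end{equation}
Let $K=\lfloor\gamma n\rfloor$, $n'=n+Kt$ and $m'=m+Kr$. Then $n'\leq2n$ and $m'\leq2m$.

Let $\cB$ be the set of pairs $(G,\sigma)$ such that $\sigma\in\Opt(G)$, $N(G,\sigma)\leq\gamma n$, and $n_{\theta_\ell}(G,\sigma)\geq\rho n$ for all $\ell\in[L]$. We need to bound
\begin{equation}\label{eq:PB}
P_{\cB}:=\Pr[(\G,\bsigma)\in\cB]=\frac1{(dn)!}\sum_{(G,\sigma)\in\cB}\frac{w(G)}{|\Opt(G)|}.
\end{equation}

\subsection{Pinned instances}
A \emph{pinned instance} $G'$ has variables $[n']$ and constraints $[m']$. It consists of:
\begin{itemize}
\item a cost function $\psi_a\in\Psi$ for each $a\in[m']$;
\item a list $(a_{j,\ell})_{j\in[K],\ell\in[L]}$ of distinct constraints, called \emph{stubs};
\item a bijection between the clones and the slots other than the $KL$ slots $(a_{j,\ell},i_\ell)$.
\end{itemize}
The last item makes sense because $km'-KL=dn'$, by \eqref{eq:tree}. Summing over all pinned instances gives
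\begin{equation}\label{eq:total}
\sum\nolimits_{G'}w(G')\leq(m')^{KL}\,(dn')!\,.
\end{equation}

An assignment $\eta'\in\cA^{n'}$ is \emph{feasible} if $\eta'(\partial_ia_{j,\ell})=x^\ell_i$ for all $j$, $\ell$ and $i\neq i_\ell$. Its energy $H_{G'}(\eta')$ is the sum of the field over all variables and of the costs over all constraints that are not stubs. We let $\Opt(G')$ be the set of feasible assignments of least energy; it is empty if there are no feasible assignments. Copies of $(T,\tau)$ in a pinned instance are defined as before, except that they may not contain stubs. Property \eqref{eq:rigid} still holds.

\subsection{The insertion}
Given $(G,\sigma)\in\cB$, we make two choices.

A \emph{selection} is a list $(a_{j,\ell})_{j\in[K],\ell\in[L]}$ of distinct constraints of $G$, with $\psi_{a_{j,\ell}}=\psi^\ell$ and $\sigma(\partial a_{j,\ell})=x^\ell$, such that the variables $u_{j,\ell}=\partial_{i_\ell}a_{j,\ell}$ are distinct. We call these variables \emph{ports}. We obtain a selection by choosing the constraints one at a time, avoiding those that contain an earlier port. A port lies in at most $d$ constraints. So the number of selections is at least
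\[
(\rho n-dKL)^{KL}\geq(\rho n/2)^{KL}.
\]

Take $K$ disjoint new trees $T^1,\dots,T^K$, each equal to $T$. A \emph{labelling} gives distinct names in $[n']$ to their inner variables, and distinct names in $[m']$ to their constraints. The variables and constraints of $G$ receive the remaining names, in increasing order. The number of labellings is at least $n^{Kt}m^{Kr}$.

Given a selection and a labelling, we construct a pinned instance $G'$ as follows.
\begin{enumerate}
\item Add to $G$ the inner variables and the constraints of $T^1,\dots,T^K$, with the edges between them.
\item For each $j$ and $\ell$, detach the slot $(a_{j,\ell},i_\ell)$ from its clone, which belongs to $u_{j,\ell}$. Match this clone to the slot of $T^j$ that leads to the leaf $\ell$.
\item Declare $(a_{j,\ell})$ to be the list of stubs. All constraints keep their cost functions.
\end{enumerate}
Let $\sigma'$ equal $\sigma$ on the old variables and $\tau$ on the inner variables of each $T^j$. Let $v_j\in[n']$ be the root of $T^j$. The \emph{output} of the insertion is $(G',\sigma',v_1,\dots,v_K)$.

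By {\bf C.1}, and because the ports are distinct, each $T^j$ gives a copy of $(T,\tau)$ in $(G',\sigma')$, with root $v_j$ and leaves $u_{j,1},\dots,u_{j,L}$. Also, $w(G')=w(G)\,w(T)^K$.

\begin{claim}\label{cl:opt}
We have $\sigma'\in\Opt(G')$ and $|\Opt(G')|\leq q^{Kt}|\Opt(G)|$.
\end{claim}

\begin{claim}\label{cl:few}
We have $N(G',\sigma')\leq M$, where $M=(1+r^2)\gamma n$.
\end{claim}

\begin{claim}\label{cl:inj}
The output determines $G$, $\sigma$, the selection and the labelling.
\end{claim}

We prove the claims in Section~\ref{sec:claims}.

\subsection{The double count}
Give each output the weight $w(G')/|\Opt(G')|$, and let $S$ be the total weight of all distinct outputs.

By Claim~\ref{cl:opt}, an output that comes from $(G,\sigma)$ has weight at least $(w(T)q^{-t})^K\,w(G)/|\Opt(G)|$. By Claim~\ref{cl:inj} and \eqref{eq:PB},
\begin{equation}\label{eq:lower}
S\geq(dn)!\;P_{\cB}\,\left[(\rho n/2)^L\,n^tm^r\,w(T)\,q^{-t}\right]^K .
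\end{equation}
On the other hand, fix a pinned instance $G'$. In an output that contains it, $\sigma'$ lies in $\Opt(G')$, and each $v_j$ is the root of a copy in $(G',\sigma')$. By Claim~\ref{cl:few} there are at most $|\Opt(G')|\,M^K$ such outputs. So \eqref{eq:total} gives
\begin{equation}\label{eq:upper}
S\leq M^K\sum\nolimits_{G'}w(G')\leq M^K(2m)^{KL}(dn')!\leq(dn)!\,\left[M\,(2m)^L(2dn)^{dt}\right]^K .
\end{equation}
Combine \eqref{eq:lower} and \eqref{eq:upper}, and substitute $m=dn/k$ and \eqref{eq:C}. We obtain
\[
P_{\cB}\leq\left[\frac{(1+r^2)\gamma n\,(2m)^L(2dn)^{dt}\,q^t}{(\rho n/2)^L\,n^tm^r\,w(T)}\right]^K=\left[C\gamma\,n^{dt+1-t-r}\right]^K .
\]
The exponent of $n$ is zero by \eqref{eq:tree}. Hence $P_{\cB}\leq e^{-K}$ by \eqref{eq:gamma}, and Theorem~\ref{thm:insert} holds with $c=\gamma/2$.\hfill$\Box$

\subsection{Proofs of the claims}\label{sec:claims}

\begin{proof}[Proof of Claim~\ref{cl:opt}]
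Let $\eta'$ be feasible for $G'$, and let $\eta$ be its restriction to the old variables. Let $\xi_j$ be the assignment that it induces on $T^j$, where the leaf $\ell$ gets the spin $\eta(u_{j,\ell})$.

By feasibility, the cost of the constraint $a_{j,\ell}$ of $G$ under $\eta$ is $g_{\theta_\ell}(\xi_j(\ell))$. To pass from $H_G$ to $H_{G'}$, we remove these costs and add the energies of the new trees. So
\begin{equation}\label{eq:split}
H_{G'}(\eta')=H_G(\eta)+\sum\nolimits_{j\in[K]}\Delta(\xi_j).
\end{equation}
The assignment $\sigma'$ is feasible, and for it $\eta=\sigma$ and $\xi_j=\tau$. Since $\sigma\in\Opt(G)$ and {\bf C.2} holds, it minimises every term on the right of \eqref{eq:split}. So $\sigma'\in\Opt(G')$.

It follows that every $\eta'\in\Opt(G')$ minimises every term as well. In particular $\eta\in\Opt(G)$. Each $\eta$ has at most $q^{Kt}$ extensions to the new variables.
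\end{proof}

\begin{proof}[Proof of Claim~\ref{cl:few}]
New variables are adjacent only to new constraints. So a copy in $(G',\sigma')$ with no new constraint has no new variable. Its constraints are not stubs, so their slots are matched as in $G$. Hence it is a copy in $(G,\sigma)$, and there are at most $\gamma n$ of those. By \eqref{eq:rigid}, each of the $Kr$ new constraints lies in at most $r$ copies.
\end{proof}

\begin{proof}[Proof of Claim~\ref{cl:inj}]
By \eqref{eq:rigid}, $T^j$ is the only copy with root $v_j$. This determines the labelling. The selection is the list of stubs, which is part of $G'$. To recover $G$, take the clone matched to the slot of $T^j$ that leads to the leaf $\ell$, and return it to the slot $(a_{j,\ell},i_\ell)$. Then delete the new nodes and rename the others in increasing order. Finally, $\sigma$ is the restriction of $\sigma'$.
\end{proof}

\section{Large Degrees - Proof of Theorem \ref{thm:large}}\label{sec:large}

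For $p=1/2$ we can insert vertices without fixing any spins, by routing violated edges through them. On unsigned graphs, inserting vertices by subdividing and merging edges is known as \emph{pegging} \cite{GW}.

Let $\Omega_n$ be the set of perfect matchings of $[n]\times[d]$ with a sign on each edge, so that $|\Omega_n|=(dn-1)!!\,2^{dn/2}$. After forgetting the names and orientations of its edges, $\G$ is a uniform element of $\Omega_n$. The energy is the number of violated edges.

Let $\lambda=1/2-1/\sqrt d$. For a fixed matching and assignment, the energy is binomial with parameters $m=dn/2$ and $1/2$. By Hoeffding's inequality, it is below $\lambda m$ with probability at most $e^{-2m/d}=e^{-n}$. So w.e.h.p.\ $\min H_{\G}\geq\lambda m$. It remains to bound the probability $P_{\cB}$ that $\G$ lies in
\[
\cB=\{G\in\Omega_n:\ \min H_G\geq\lambda m,\ |\Opt(G)|\leq2^{\gamma n}\}.
\]
Let $b=\lfloor d/2\rfloor$. Let $t=1$ if $d$ is even and $t=2$ if $d$ is odd, so that $dt/2=tb+t-1$ and $tb\leq d$. Put $K=\lfloor\gamma n\rfloor$ and $n'=n+tK$.

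\subsection{The insertion}
Given $G\in\cB$ and $\sigma\in\Opt(G)$, add $K$ ordered groups of $t$ new vertices. Name the new vertices in one of at least $n^{tK}$ ways, and rename the old vertices in increasing order. If $t=2$, match the $d$-th clones of the two vertices in each group, with sign $+1$. Then do the following for each new vertex $v$ in turn.
\begin{enumerate}
\item Partition the clones $1,\dots,2b$ of $v$ into pairs, in one of $(2b-1)!!$ ways.
\item For each pair $i<j$, choose an unused edge of $G$ that $\sigma$ violates, and an order $(y,z)$ of its two clones. There are at least $2(\lambda m-tbK)$ choices.
\item Replace this edge by the two edges $\{y,(v,i)\}$ and $\{(v,j),z\}$. Give them signs whose product is the sign of the old edge, in one of two ways.
\end{enumerate}
This gives $G'\in\Omega_{n'}$. Let $\sigma'$ extend $\sigma$ by $+1$ on the new vertices, and let $v_j$ be the first vertex of the $j$-th group. The output is $(G',\sigma',v_1,\dots,v_K)$.

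Under any assignment, a new two-edge path has an odd number of violated edges if and only if the edge that it replaces would be violated. So $H_{G'}(\eta')\geq H_G(\eta)$ for every assignment $\eta'$ with restriction $\eta$. Under $\sigma'$ each path has exactly one violated edge, and the edges inside the groups are satisfied. So equality holds for $\sigma'$. As in Claim~\ref{cl:opt}, it follows that
\begin{equation}\label{eq:pegopt}
\sigma'\in\Opt(G')\qquad\text{and}\qquad|\Opt(G')|\leq2^{tK}|\Opt(G)|\leq2^{3\gamma n}.
\end{equation}

For a vertex $v$ of $G'$, let $U(v)$ consist of $v$ and, if $d$ is odd, the vertex whose clone is matched to $(v,d)$. Call $v$ \emph{loose} if flipping $U(v)$ in $\sigma'$ preserves the energy. Each $v_j$ is loose, because after the flip every new path still has exactly one violated edge.

A ball of radius $3$ has at most $d^3$ vertices. So, if there are $N$ loose vertices, at least $N/d^3$ of them are at pairwise distance at least $4$. No edge meets two of the corresponding sets $U(v)$, so they can be flipped independently. Thus $|\Opt(G')|\geq2^{N/d^3}$, and \eqref{eq:pegopt} gives $N\leq3\gamma d^3n$.

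The output determines the new vertices and their names. At each of them, exactly $b$ of the clones $1,\dots,2b$ lie on violated edges, and step (1) pairs these with the other $b$ clones. This leaves $b!$ possible partitions. Once the partitions are known, so are $G$, $\sigma$ and all the other choices. Hence each output arises at most $(b!)^{tK}$ times.

\subsection{The double count}
Give each pair $(G,\sigma)$ the weight $1/|\Opt(G)|$. By \eqref{eq:pegopt}, this is at most $2^{tK}/|\Opt(G')|$. Summing over all pairs and all choices, we obtain
\[
|\Omega_n|\,P_{\cB}\left[n\,(2b-1)!!\,\bigl(4(\lambda m-tbK)\bigr)^{b}\right]^{tK}\leq(2\cdot b!)^{tK}\,|\Omega_{n'}|\,(3\gamma d^3n)^K .
\]
We use the following three estimates:
\[
\frac{|\Omega_{n'}|}{|\Omega_n|}\leq\bigl(2dn(1+2\gamma)\bigr)^{(tb+t-1)K},\qquad
\frac{(2b-1)!!}{b!}=2^{-b}\binom{2b}{b}\geq\frac{2^b}{d+1},
\]
\[
8(\lambda m-tbK)\geq2dn\,(1-2/\sqrt d-4\gamma).
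\]
The powers of $n$ cancel, and we get
\[
P_{\cB}^{1/K}\leq3\gamma d^3\,(2d+2)^t\,\bigl(2d(1+2\gamma)\bigr)^{t-1}\left(\frac{1+2\gamma}{1-2/\sqrt d-4\gamma}\right)^{tb}\leq\gamma\exp\left(2\sqrt d+O(\log d)\right),
\]
where the implied constant is absolute. As $\gamma=e^{-3\sqrt d}$, the right side is at most $1/e$ for large $d$. So $P_{\cB}\leq e^{-K}$.\hfill$\Box$

\section{Proofs of the remaining results in Section \ref{sec:apps}}\label{sec:appproofs}

\subsection{Proof of Theorem \ref{thm:pmJ}}\label{sec:pmJproof}
The model is sensitive. By Lemma~\ref{lem:frust}, there is $\varepsilon>0$ such that w.e.h.p.\ $\min H_{\G}\geq\varepsilon n$. So the first two statements follow from Theorems~\ref{thm:entropy} and~\ref{thm:patterns}.

Take two inner variables joined by a satisfied edge. Choose the spins of the leaves so that they have $\lfloor(d-1)/2\rfloor$ and $\lceil(d-1)/2\rceil$ violated edges, respectively. Both numbers are at most $d/2$, so flipping one of the two variables does not lower the energy. Flipping both preserves it. So this free pair is a locally optimal pattern, and is therefore abundant. If $d$ is even, its second variable is a free spin.\hfill$\Box$

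\subsection{Proof of Theorem \ref{thm:field}}\label{sec:fieldproof}
Fix $s\in\{\pm1\}$, and an even $t\geq2$ such that $tB$ is an even integer. Let the inner variables of $T_s$ form a path $v_1,\dots,v_t$ whose edges have sign $+1$. The variable $v_i$ is joined to $D_i$ leaves, where $D_1=D_t=d-1$ and $D_i=d-2$ otherwise. All leaves have spin $s$.

Let $f_i$ be $s$ times the sum of the signs of the edges from $v_i$ to its leaves. Both signs are available, so we can make $f_i$ equal to any integer with
\begin{equation}\label{eq:fi}
|f_i|\leq D_i\qquad\text{and}\qquad f_i\equiv D_i\pmod2 .
\end{equation}
We choose these integers as follows. Put $S_0=S_t=0$. For $0<i<t$, let $S_i$ be the unique number in $(-1,1]$ such that $S_i-iB$ is an integer with the parity of $D_1+\dots+D_i$. This parity condition also holds for $i=0$ and $i=t$, because $tB$ and $t(d-2)+2$ are even. Set
\[
f_i=S_i-S_{i-1}-B .
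\]
Then $f_i$ is an integer and $f_i\equiv D_i\pmod 2$. For $i\in\{1,t\}$ we have $|f_i|\leq1+B\leq D_i$. For the other $i$ we have $|f_i|<2+B\leq D_i+2$, and so $|f_i|\leq D_i$ by parity. Thus \eqref{eq:fi} holds.

Let $\xi$ have spin $s$ at the leaves and spin $\xi_i$ at $v_i$. Up to an additive constant, $2H_{T_s}(\xi)$ equals
\[
\sum_{i<t}|\xi_i-\xi_{i+1}|-\sum_{i\leq t}(B+f_i)\xi_i=\sum_{i<t}\Bigl(|\xi_i-\xi_{i+1}|-S_i(\xi_i-\xi_{i+1})\Bigr),
\]
by summation by parts. Every term on the right is non-negative, and all of them vanish when $\xi_1=\dots=\xi_t$. So the pattern with spin $+1$ along the path is flexible, and the path can be flipped to $-1$ at no cost.

By Lemma~\ref{lem:frust} and Proposition~\ref{prop:sensitive}, w.e.h.p.\ one of the two patterns has $\Omega(n)$ copies in $(\G,\bsigma)$. Flip all the copies in the family given by Lemma~\ref{lem:flex}. The result is a ground state, and each copy lowers the magnetisation by $2t$.\hfill$\Box$

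\subsection{Proof of Theorem \ref{thm:is}}\label{sec:isproof}
Let $\theta=(\psi,(0,0),1)$, so that $g_\theta=0$. By Lemma~\ref{lem:frust} with $p=1$, w.e.h.p.\ every assignment has at least $\varepsilon n$ edges with equal spins at their ends. In an independent set these spins are $(0,0)$. So w.e.h.p.\ $n_\theta(\G,\bsigma)\geq\varepsilon n$.

Resetting a leaf to $0$ never increases $H_T$. Hence giving every leaf the type $\theta$ is a certificate for any locally optimal pattern whose leaves all have spin $0$. By Theorem~\ref{thm:insert}, every such pattern is abundant. One of them has two adjacent inner variables with spins $1$ and $0$. It is flexible, since these spins can be exchanged. Lemma~\ref{lem:flex} gives the first statement.

Now let $(T,\tau)$ be any locally optimal pattern. Every constraint contains an inner variable, so $\tau$ is an independent set. Let $W$ be the set of leaves with spin $1$. Make each of them inner by joining it to $d-1$ new leaves with spin $0$, and call the result $(T_0,\tau_0)$. Since $N_{T,\tau}\geq N_{T_0,\tau_0}$, it is enough to show that $(T_0,\tau_0)$ is locally optimal.

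Among the assignments with spin $0$ at the leaves of $T_0$, take one of least energy. It is an independent set $I$. For each $u\in W\setminus I$, add $u$ to $I$ and remove its unique neighbour in $T$, if that neighbour is in $I$. The result is an independent set $I^\circ\supseteq W$ that avoids the leaves of $T_0$, and $|I^\circ|\geq|I|$. It agrees with $\tau$ on the leaves of $T$. By the local optimality of $(T,\tau)$, it is no larger than the set given by $\tau_0$. So $\tau_0$ has the least energy as well.\hfill$\Box$

\subsection{Proof of Theorem \ref{thm:csp}}\label{sec:cspproof}
Give the $k$ slots of a random constraint independent spins with a common distribution $\mu$. For Max-$q$-Cut, the constraint is violated with probability $\sum_s\mu(s)^k\geq q^{1-k}$. For the Boolean models, the random negations make this probability exactly $\beta$. By Lemma~\ref{lem:first}, w.e.h.p.\ $\min H_{\G}\geq\varepsilon n$. Now apply Theorems~\ref{thm:entropy} and~\ref{thm:patterns}.\hfill$\Box$

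\appendix
\section{Two first moment bounds}

Let $\Ent(x)=-x\log x-(1-x)\log(1-x)$. We use the standard bounds
\[
\frac{e^{N\Ent(x)}}{N+1}\leq\binom N{xN}\leq e^{N\Ent(x)},\qquad\sum_{j\leq\delta N}\binom Nj\leq e^{N\Ent(\delta)}\quad\text{for }\delta\leq1/2 .
\]

\begin{lemma}\label{lem:frust}
Consider the $\pm J$ model with $d\geq3$ and $p\in(0,1]$. There is $\varepsilon>0$ such that w.e.h.p.\ every assignment violates at least $\varepsilon n$ edges.
\end{lemma}

\begin{proof}
W.e.h.p.\ at least $pm/2$ edges have sign $-1$. Fix such signs, and choose $0<\delta\leq p/4$ with $\Ent(\delta)<\Ent(p/8)/3$. Consider an assignment with $\alpha n$ spins equal to $+1$. If it violates at most $\delta m$ edges, then it satisfies at least $pm/4$ negative edges. In that case each spin occupies at least $pm/4$ of the $2m$ slots, and so $\alpha\in[p/8,1-p/8]$.

For a fixed assignment, the spins at the slots form a uniformly random one of $\binom{2m}{2\alpha m}$ arrangements. Consider the $m$ spins at the first slots and the $m$ spins at the second slots. Either of these vectors, together with the set of violated edges, determines the arrangement. By concavity, in one of them the fraction $\alpha'$ of spins $+1$ satisfies $\Ent(\alpha')\leq\Ent(\alpha)$. So at most $2(m+1)e^{m\Ent(\alpha)+m\Ent(\delta)}$ arrangements have at most $\delta m$ violated edges.

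There are at most $e^{n\Ent(\alpha)}$ assignments for each $\alpha$, and $m-n\geq m/3$. Hence the expected number of assignments that violate at most $\delta m$ edges is at most
\[
n^{O(1)}\max_{\alpha\in[p/8,\,1-p/8]}e^{(n-m)\Ent(\alpha)+m\Ent(\delta)}\leq n^{O(1)}e^{-m(\Ent(p/8)/3-\Ent(\delta))}.
\]
This is exponentially small.
\end{proof}

\begin{lemma}\label{lem:first}
Consider a model with costs in $\{0,1\}$, and let $\beta\in(0,1)$. Suppose that $\mathbb E[\psi(x)]\geq\beta$ for every distribution $\mu$ on $\cA$, where $\psi\sim\cP$ and $x\sim\mu^{\otimes k}$ are independent. If $q(1-\beta)^{d/k}<1$, then there is $\varepsilon>0$ such that w.e.h.p.\ every assignment violates at least $\varepsilon n$ constraints.
\end{lemma}

\begin{proof}
Fix an assignment with empirical distribution $\mu$. The spins at the $km$ slots are distributed as independent samples from $\mu$, conditioned on having empirical distribution $\mu$. This is the most likely empirical distribution, so the conditioning event has probability at least $(km+1)^{-q}$.

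Without the conditioning, the constraints are violated independently, each with probability at least $\beta$. So, for $\delta\leq1/2$, the expected number of assignments that violate at most $\delta m$ constraints is at most
\[
q^n(km+1)^q\,e^{m\Ent(\delta)}(1-\beta)^{(1-\delta)m}.
\]
This is exponentially small when $\delta>0$ is small enough.
\end{proof}

\end{document}
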